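\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[a4paper,text={140mm,215mm}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\:{\colon}
\def\2{\mathbf{2}}
\def\Dist{\mathsf{Dist}}
\def\Cat{\mathsf{Cat}}
\def\Q{\mathcal{Q}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\P{\mathcal{P}}
\def\S{\mathcal{S}}
\def\T{\mathcal{T}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\bbA{\mathbb{A}}
\def\bbB{\mathbb{B}}
\def\bbC{\mathbb{C}}
\def\bbD{\mathbb{D}}
\def\bbE{\mathbb{E}}
\def\tensor{\otimes}
\def\eps{\varepsilon}
\def\down{{\downarrow}}

\begin{document}

\title{\Large Kock-Z\"oberlein-doctrines via nuclei and saturated classes}
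\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For any small quantaloid $\Q$, we classify the KZ-doctrines on $\Q$-categories that preserve fully faithful functors, or equivalently, that have a normal lax extension to distributors: they correspond with pairs of a nucleus on $\Q$ and a saturated class of weights over the quotient quantaloid. The identity nucleus gives Stubbe's correspondence, and density of the unit is now a conclusion instead of a hypothesis. On ordered sets we classify all KZ-doctrines: with three exceptions, they correspond with saturated classes of weights with multiplicities. Over a symmetric monoidal closed base, a KZ-doctrine with fully faithful unit is a free cocompletion if and only if it preserves fully faithful functors.
\end{abstract}

\section{Introduction}

To explain the Hausdorff doctrine of [Akhvlediani {\it et al.}, 2010] in terms of enriched colimits, Isar Stubbe [2010, Theorem 4.6] proved that, for a small quantaloid $\Q$, saturated classes of weights correspond with full sub-KZ-doctrines of the free cocompletion $\P$ on $\Cat(\Q)$, and that each of these has a normal lax extension to distributors. He recognises them among all KZ-doctrines $(\T,\mu,\eta)$ by two conditions: each $\eta_{\bbA}$ must be fully faithful, and it must be {\em dense}, meaning that
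$$\T\bbA\to\P\bbA\:t\mapsto\T\bbA(\eta_{\bbA}-,t)$$
is fully faithful too. The second condition already asks that $\T\bbA$ be a category of presheaves. Here we study KZ-doctrines for which neither condition is assumed.

We shall show that every KZ-doctrine on $\Cat(\Q)$ determines a {\em nucleus} $j$ on $\Q$ and a saturated class $\C$ of weights over the quotient $\Q_j$. Our main result, Theorem \ref{main}, says that $(j,\C)$ is a complete invariant for the KZ-doctrines with a normal lax extension, that every pair occurs, and that every other KZ-doctrine has a reflection into these. The case $j=1$ is Stubbe's correspondence, together with a converse to its extension clause. For ordered sets no hypothesis on the doctrine is needed. Apart from three degenerate cases, every KZ-doctrine adjoins {\em local} suprema, and the functor displayed above is a discrete fibration onto its image; this gives the classification in Theorem \ref{posets}. Finally, the argument for density survives when the base is not ordered. Theorem \ref{monoidal} says in particular that a KZ-doctrine on the 2-category of small categories, with fully faithful unit, is the free cocompletion for a class of weights exactly when it preserves fully faithful functors.

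Saturated classes go back to [Albert and Kelly, 1988]. Besides Stubbe's, the closest results known to us are the characterisation of free cocompletions as dense KZ-monads by Power, Cattani and Winskel [2000], and the characterisations of submonads of $\P$ over a commutative quantale by Clementino and Fitas [2022, Theorem 4.1]. All of these assume a dense and fully faithful unit. That a 2-functor on $\Cat(\Q)$ has a normal lax extension if and only if it preserves fully faithful functors is due to [Lai {\it et al.}, 2017; Lai and Tholen, 2018]; our contribution is to determine the KZ-doctrines with this property. In the other direction, [Arkor and McDermott, 2026] constructs free cocompletions from weights over very general bases, and [Ad\'amek {\it et al.}, 2015] constructs a KZ-doctrine on ordered sets from any set of monotone maps.

For a general quantaloid we do not classify the KZ-doctrines that fail to preserve fully faithful functors: for those we obtain only the reflection mentioned above. Over a monoidal base we only treat doctrines with a fully faithful unit.

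\section{Preliminaries}

\subsection{Quantaloids and nuclei}

Throughout, $\Q$ is a small {\bf quantaloid}: its hom-sets are complete lattices and composition preserves suprema in each variable. Smallness refers to a fixed universe. {\bf Liftings} and {\bf extensions} are defined by
$$g\circ f\leq h\iff f\leq[g,h]\iff g\leq\{f,h\}.$$

A {\bf nucleus} $j$ on $\Q$ is a family of closure operators on the hom-lattices such that $jg\circ jf\leq j(g\circ f)$. Its closed arrows form a quantaloid $\Q_j$, with composition $j(g\circ f)$ and identities $j(1_X)$; see [Rosenthal, 1996]. We shall use the following standard description.

\begin{lemma}\label{nuclei}
A set $N$ of arrows is the set of closed arrows of a (unique) nucleus $j$ if and only if it is closed under all infima in each hom-lattice and contains, with any $q$, all $[g,q]$ and all $\{f,q\}$. In this case $[jg,q]=[g,q]$ for $q\in N$.
\end{lemma}
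\begin{proof}
Given a nucleus and a closed $q$, $g\circ f\leq q$ is equivalent to $jg\circ jf\leq q$. So $[g,q]$ and $\{f,q\}$ are closed, and $[jg,q]=[g,q]$. Given $N$, let $jf$ be the least element of $N$ above $f$, and put $q=j(g\circ f)$. From $f\leq[g,q]$ we get $g\circ jf\leq q$, and then from $g\leq\{jf,q\}$ we get $jg\circ jf\leq q$.
\end{proof}

\subsection{Categories and presheaves}

Our notation is that of [Stubbe, 2005, 2010]. A {\bf $\Q$-category} $\bbA$ has a small set of objects, each with a type in $\Q_0$, and arrows $\bbA(a',a)$ from the type of $a$ to that of $a'$, with $1\leq\bbA(a,a)$ and $\bbA(a'',a')\circ\bbA(a',a)\leq\bbA(a'',a)$. A {\bf functor} $F\:\bbA\to\bbB$ preserves types and satisfies $\bbA(a',a)\leq\bbB(Fa',Fa)$; it is {\bf fully faithful} if equality holds. We put $F\leq G$ when $1\leq\bbB(Fa,Ga)$ for all $a$, and so obtain the locally ordered category $\Cat(\Q)$. {\em We identify isomorphic functors.} Thus monad laws need only hold up to isomorphism, and equivalences are invertible.

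The quantaloid of $\Q$-categories and distributors is $\Dist(\Q)$, with composition $(\Psi\tensor\Phi)(c,a)=\bigvee_b\Psi(c,b)\circ\Phi(b,a)$. A functor $F\:\bbA\to\bbB$ gives the adjoint distributors $F_*=\bbB(-,F-)\dashv F^*=\bbB(F-,-)$.

A {\bf presheaf} of type $X$ on $\bbA$ is a distributor to $\bbA$ from the one-object category $*_X$ with hom-arrow $1_X$. Presheaves form a $\Q$-category $\P\bbA$ with hom-arrows $[\psi,\phi]=\bigwedge_a[\psi(a),\phi(a)]$, and the Yoneda embedding $Y_{\bbA}\:a\mapsto\bbA(-,a)$ satisfies $[Y_{\bbA}a,\phi]=\phi(a)$. The functor $\P F=F_*\tensor-$ is left adjoint to restriction along $F$, and $\P F\circ Y_{\bbA}=Y_{\bbB}\circ F$. Any arrow $q$ of $\Q$ with codomain $X$ is a presheaf on $*_X$, and it is also a hom-arrow:
\begin{equation}\label{everyarrow}
q=\P(*_X)(1_X,q).
\end{equation}

For a nucleus $j$, the $\Q_j$-categories are exactly the $\Q$-categories with closed hom-arrows. They form a full reflective sub-2-category of $\Cat(\Q)$, the reflection $j\bbA$ being obtained by applying $j$ to all hom-arrows of $\bbA$. The category of $\Q_j$-presheaves on $j\bbA$ is the full subcategory $\P_j\bbA\subseteq\P\bbA$ of presheaves with closed values. For $G\:\bbA\to\P_j\bbB$, taking weighted colimits of $G$ gives the functor
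\begin{equation}\label{natural}
G^{\natural}\:\P_j\bbA\to\P_j\bbB\:\phi\mapsto j\Big(\bigvee_a G(a)\circ\phi(a)\Big).
\end{equation}
The expression on the right makes sense for any $\phi\in\P\bbA$, and does not change if $\phi$ is replaced by $j\phi$.

\subsection{KZ-doctrines}

A {\bf KZ-doctrine} on $\Cat(\Q)$ is a 2-monad $(\T,\mu,\eta)$ with $\T\eta_{\bbA}\leq\eta_{\T\bbA}$ for all $\bbA$. We often omit the subscript of $\eta$. The following facts are well known [Kock, 1995; Escard\'o, 1998].
\begin{itemize}
\item[(K1)] $\bbB$ is a $\T$-algebra if and only if $\eta_{\bbB}$ has a left inverse $\beta$. Then $\beta\dashv\eta_{\bbB}$, $\beta$ is the only algebra structure on $\bbB$, and $\eta_{\bbB}$ is fully faithful.
\item[(K2)] For $F\:\bbA\to\bbB$ with $\bbB$ an algebra, $F^{\sharp}=\beta\circ\T F$ is the unique homomorphism with $F^{\sharp}\circ\eta=F$. For any functor $G\:\T\bbA\to\bbB$, $F\leq G\circ\eta$ implies $F^{\sharp}\leq G$.
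\end{itemize}
A {\bf morphism} $\theta\:\T\to\S$ is a morphism of monads. Equivalently, it is a family of functors $\theta_{\bbA}\:\T\bbA\to\S\bbA$ that commutes with the units and satisfies $\theta_{\bbB}\circ F^{\sharp}=(\theta_{\bbB}\circ F)^{\sharp}\circ\theta_{\bbA}$ for all $F\:\bbA\to\T\bbB$. It makes $\S\bbA$ a $\T$-algebra and $\theta_{\bbA}$ a homomorphism, so (K1) and (K2) imply:
\begin{itemize}
\item[(K3)] There is at most one morphism from one KZ-doctrine to another.
\end{itemize}

\subsection{Saturated classes and lax extensions}

A class $\C$ of $\Q_j$-presheaves on $\Q_j$-categories is {\bf saturated} if it contains the representables, and contains $G^{\natural}(\phi)$ whenever it contains $\phi$ and all values of $G$. We use [Stubbe, 2010, Proposition 4.4] over the base $\Q_j$. It says that the full subcategories $\C(\bbA)\subseteq\P_j\bbA$ determined by a saturated class form a sub-KZ-doctrine of the free cocompletion on $\Cat(\Q_j)$, whose algebras and homomorphisms are the $\C$-cocomplete categories and the $\C$-cocontinuous functors.

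A {\bf normal lax extension} of a 2-functor $\T$ on $\Cat(\Q)$ is a lax functor $\T'$ on $\Dist(\Q)$ which agrees with $\T$ on objects and satisfies $\T'(F_*)=(\T F)_*$ and $\T'(F^*)=(\T F)^*$. In [Lai {\it et al.}, 2017, Theorem 8.5] such an extension is called flat, and it is shown to be unique when it exists.

\section{Interlude: the nucleus of a KZ-doctrine}

In this section $\T$ is an arbitrary KZ-doctrine on $\Cat(\Q)$. Its unit may enlarge hom-arrows, and we first single out the bounds that it respects. Call an arrow $q$ of $\Q$ {\bf $\T$-closed} if, for all $\Q$-categories $\bbA$ and all objects $a,a'$ of the appropriate types,
$$\bbA(a',a)\leq q\ \Longrightarrow\ \T\bbA(\eta a',\eta a)\leq q.$$

\begin{proposition}\label{nucleus}
The $\T$-closed arrows are the closed arrows of a nucleus $j_{\T}$.
\end{proposition}
\begin{proof}
We apply Lemma \ref{nuclei}. Closure under infima is clear. Let $q$ be $\T$-closed and suppose that $\bbA(a',a)\leq[g,q]$. Enlarge $\bbA$ to a $\Q$-category $\bbB$ by one object $b$, whose type is the codomain of $g$, putting
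$$\bbB(b,b)=1,\qquad\bbB(b,x)=g\circ\bbA(a',x),\qquad\bbB(x,b)=\bot\qquad(x\in\bbA).$$
Then $g\leq\bbB(b,a')$ and $\bbB(b,a)\leq q$. Applying $\T$ to the inclusion and using naturality of $\eta$, we find
$$g\circ\T\bbA(\eta a',\eta a)\leq\T\bbB(\eta b,\eta a')\circ\T\bbB(\eta a',\eta a)\leq\T\bbB(\eta b,\eta a)\leq q.$$
So $[g,q]$ is $\T$-closed. For $\{f,q\}$ the same argument works with $\bbB(x,b)=\bbA(x,a)\circ f$ and $\bbB(b,x)=\bot$.
\end{proof}

Write $j=j_{\T}$, and consider the functors
$$\nu_{\bbA}\:\T\bbA\to\P\bbA\:t\mapsto\T\bbA(\eta-,t),\qquad\eps_{\bbA}\:\T\bbA\to\P_j\bbA\:t\mapsto j(\nu_{\bbA}t).$$

\begin{proposition}\label{comparison}
Each $\P_j\bbA$ is a $\T$-algebra and each $\eps_{\bbA}$ is a homomorphism. For $a\in\bbA$ and $F\:\bbA\to\T\bbB$ we have
\begin{equation}\label{morphism}
\eps_{\bbA}(\eta a)=j\bbA(-,a)\quad\mbox{and}\quad\eps_{\bbB}\circ F^{\sharp}=(\eps_{\bbB}\circ F)^{\natural}\circ\eps_{\bbA}.
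\end{equation}
\end{proposition}
\begin{proof}
As $j\bbA(a',a)$ is $\T$-closed, $\bbA(a',a)\leq\T\bbA(\eta a',\eta a)\leq j\bbA(a',a)$. This gives the first equation, and hence $G^{\natural}\circ\eps_{\bbA}\circ\eta=G$ for any $G\:\bbA\to\P_j\bbB$. Taking for $G$ the identity on $\P_j\bbB$, we see by (K1) that $\P_j\bbB$ is an algebra.

For general $G$, (K2) now gives $G^{\sharp}\leq G^{\natural}\circ\eps_{\bbA}$. Conversely, functoriality of $G^{\sharp}$ gives
$$G(a)\circ\T\bbA(\eta a,t)\leq G(a)\circ[G(a),G^{\sharp}t]\leq G^{\sharp}t.$$
Taking the supremum over $a$ and applying $j$ yields $G^{\natural}(\eps_{\bbA}t)\leq G^{\sharp}t$. Thus $G^{\sharp}=G^{\natural}\circ\eps_{\bbA}$.

For $G\:a\mapsto j\bbA(-,a)$ the functor $G^{\natural}$ is the identity, so $\eps_{\bbA}=G^{\sharp}$ is a homomorphism. Finally, the homomorphism $\eps_{\bbB}\circ F^{\sharp}$ extends $\eps_{\bbB}\circ F$, so it equals $(\eps_{\bbB}\circ F)^{\sharp}=(\eps_{\bbB}\circ F)^{\natural}\circ\eps_{\bbA}$.
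\end{proof}

Each $\eps_{\bbA}t$ is a $\Q_j$-presheaf on $j\bbA$. We write $\C_{\T}$ for the smallest saturated class containing all of these.

\section{Classification: nuclei and saturated classes vs.\ KZ-doctrines}

We have associated a pair $(j_{\T},\C_{\T})$ with each KZ-doctrine. Our first task is to show that all pairs occur.

\begin{proposition}\label{construction}
Let $j$ be a nucleus and $\C$ a saturated class over $\Q_j$. Then $\T_{j,\C}\bbA:=\C(j\bbA)$ defines a KZ-doctrine on $\Cat(\Q)$, with associated pair $(j,\C)$. Its algebras and homomorphisms are the $\C$-cocomplete $\Q_j$-categories and the $\C$-cocontinuous functors. It has the normal lax extension
\begin{equation}\label{extension}
\T_{j,\C}'(\Phi)(\psi,\phi)=[\psi,j(\Phi\tensor\phi)].
\end{equation}
\end{proposition}
\begin{proof}
Write $\T=\T_{j,\C}$. This is the 2-monad obtained by composing the reflection onto $\Cat(\Q_j)$ with the free $\C$-algebra adjunction. Its unit is $a\mapsto j\bbA(-,a)$, its extension operation is the restriction of \eqref{natural}, and $\T F(\phi)=j(F_*\tensor\phi)$. The KZ-inequation for $\T$ at $\bbA$ is that for $\C$ at $j\bbA$. Every $\T$-algebra is a $\Q_j$-category by (K1), and $\T$ restricts to $\C$ on $\Cat(\Q_j)$. So algebras and homomorphisms are as stated.

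Since $\T\bbA(\eta a',\eta a)=j\bbA(a',a)$, every $j$-closed arrow is $\T$-closed, and the converse follows from \eqref{everyarrow}. So $j_{\T}=j$. By the Yoneda Lemma $\eps_{\bbA}$ is the inclusion, so $\C_{\T}=\C$.

The assignment $\phi\mapsto j(\Phi\tensor\phi)$ is a functor which depends monotonically on $\Phi$, and $j(\Psi\tensor j(\Phi\tensor\phi))=j(\Psi\tensor\Phi\tensor\phi)$. Hence \eqref{extension} is a distributor, monotone in $\Phi$, and
$$[\chi,j(\Psi\tensor\psi)]\circ[\psi,j(\Phi\tensor\phi)]\leq[\chi,j(\Psi\tensor\Phi\tensor\phi)].$$
This is lax functoriality. Clearly $\T'(F_*)=(\T F)_*$. Because $F^*\tensor\psi$ is a restriction of $\psi$, it has closed values, so $\T'(F^*)(\phi,\psi)=[\phi,F^*\tensor\psi]=[F_*\tensor\phi,\psi]=[\T F(\phi),\psi]$.
\end{proof}

In particular $\P_j$ is a KZ-doctrine on $\Cat(\Q)$. For an arbitrary $\T$, the equations \eqref{morphism} say that $\eps$ is a morphism $\T\to\T_{j_{\T},\C_{\T}}$. To decide when it is an equivalence we need a lemma. It is an instance of the whiskering rules in [Lai and Tholen, 2018], and we include the short proof.

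\begin{lemma}\label{whisker}
Let $\T$ be a KZ-doctrine such that all $\T Y_{\bbC}$ are fully faithful. For $F\:\bbA\to\bbC$, $t\in\T\bbA$ and $c\in\bbC$,
$$\T\bbC(\T F(t),\eta c)=\T\P\bbA\big(\T Y_{\bbA}(t),\eta(\bbC(F-,c))\big).$$
\end{lemma}
\begin{proof}
Let $R$ be restriction along $F$. The 2-functor $\T$ preserves the adjunction $\P F\dashv R$. Therefore
\begin{align*}
\T\bbC(\T F(t),\eta c)
&=\T\P\bbC\big(\T(Y_{\bbC}\circ F)(t),\eta(Y_{\bbC}c)\big)\\
&=\T\P\bbC\big(\T\P F(\T Y_{\bbA}(t)),\eta(Y_{\bbC}c)\big)\\
&=\T\P\bbA\big(\T Y_{\bbA}(t),\eta(RY_{\bbC}c)\big),
\end{align*}
and $RY_{\bbC}c=\bbC(F-,c)$.
\end{proof}

The next proposition is the key step.

\begin{proposition}\label{key}
If $\T$ is a KZ-doctrine such that all $\T Y_{\bbC}$ are fully faithful, then $\eps\:\T\to\T_{j_{\T},\C_{\T}}$ is an equivalence.
\end{proposition}
\begin{proof}
Put $j=j_{\T}$. There are three steps.

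(i) {\em The functor $\nu=\nu_{\bbA}$ is fully faithful.} Functoriality of $\eta_{\bbA}$ says that $Y_{\bbA}\leq\nu\circ\eta_{\bbA}$, so the KZ-inequation gives
\begin{equation}\label{below}
\T Y_{\bbA}\leq\T\nu\circ\T\eta_{\bbA}\leq\T\nu\circ\eta_{\T\bbA}=\eta_{\P\bbA}\circ\nu.
\end{equation}
For $s,t\in\T\bbA$ we now compute:
\begin{align*}
\P\bbA(\nu t,\nu s)
&\leq\T\P\bbA(\eta(\nu t),\eta(\nu s))\\
&\leq\T\P\bbA(\T Y_{\bbA}(t),\eta(\nu s))&&\mbox{by \eqref{below}}\\
&=\T\T\bbA(\T\eta_{\bbA}(t),\eta_{\T\bbA}(s))&&\mbox{by Lemma \ref{whisker} for $F=\eta_{\bbA}$}\\
&=\T\bbA(t,s)&&\mbox{as $\mu_{\bbA}\dashv\eta_{\T\bbA}$ and $\mu_{\bbA}\circ\T\eta_{\bbA}=1$.}
\end{align*}
The reverse inequality is functoriality of $\nu$.

(ii) {\em All hom-arrows of $\T\bbA$ are $\T$-closed.} For an arrow $q$ with codomain $X$, put
$$k(q)=\T\P(*_X)(\eta(1_X),\eta(q)).$$
This is monotone in $q$. Lemma \ref{whisker}, applied to the functor $*_X\to\bbC$ pointing at $c'$ and to $t=\eta(*)$, gives
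$$\T\bbC(\eta c',\eta c)=k(\bbC(c',c))$$
for any objects $c,c'$ of any $\bbC$. Let $q$ be a hom-arrow of $\T\bbA$. Taking $\bbC=\T\bbA$ shows that $k(q)=q$, because $\eta_{\T\bbA}$ is fully faithful. So, for arbitrary $\bbC$, $\bbC(c',c)\leq q$ implies $\T\bbC(\eta c',\eta c)\leq k(q)=q$. It follows that $\eps_{\bbA}$ is just the corestriction of $\nu_{\bbA}$, and is fully faithful by (i).

(iii) {\em The image of $\eps_{\bbA}$ is $\C_{\T}(j\bbA)$.} Suppose that $G\:\bbA\to\P_j\bbB$ takes its values in the image of $\eps_{\bbB}$. As $\eps_{\bbB}$ is fully faithful, $G=\eps_{\bbB}\circ F$ for a functor $F$. By \eqref{morphism}, $G^{\natural}$ then maps the image of $\eps_{\bbA}$ into that of $\eps_{\bbB}$. If $j\bbA=j\bbB$ we may take $G(a)=j\bbA(-,a)$, for which $G^{\natural}$ is the identity. Hence the image of $\eps_{\bbA}$ depends only on $j\bbA$. These images contain the representables, and the statement for general $G$ says that together they form a saturated class. This class is therefore $\C_{\T}$.
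\end{proof}

When $\eps$ is not an equivalence, it still has a universal property.

\begin{proposition}\label{reflection}
Let $\T$ be any KZ-doctrine, $k$ a nucleus and $\D$ a saturated class over $\Q_k$. A morphism $\T\to\T_{k,\D}$ exists if and only if $j_{\T}\leq k$ and $k\phi\in\D$ for all $\phi\in\C_{\T}$. It then factors uniquely through $\eps\:\T\to\T_{j_{\T},\C_{\T}}$.
\end{proposition}
\begin{proof}
Put $j=j_{\T}$. If $j\leq k$, then by \eqref{natural} the functors $\phi\mapsto k\phi$ form a morphism $\P_j\to\P_k$. Under the stated conditions it restricts to a morphism $\T_{j,\C_{\T}}\to\T_{k,\D}$, which we can compose with $\eps$.

Conversely, a morphism $\theta\:\T\to\T_{k,\D}$ gives $\T\bbA(\eta a',\eta a)\leq k\bbA(a',a)$. So every $k$-closed arrow is $\T$-closed, that is, $j\leq k$. By (K3), applied to morphisms $\T\to\P_k$, we have $k(\eps_{\bbA}t)=\theta_{\bbA}t\in\D$. The class of $\Q_j$-presheaves $\phi$ with $k\phi\in\D$ is saturated, since $\phi\mapsto k\phi$ is a morphism. It therefore contains $\C_{\T}$. The last assertion follows from (K3).
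\end{proof}

Together these propositions give our main result.

\begin{theorem}\label{main}
For a KZ-doctrine $\T$ on $\Cat(\Q)$ the following are equivalent:
\begin{enumerate}
\item $\T$ has a normal lax extension to $\Dist(\Q)$,
\item $\T$ preserves fully faithful functors,
\item all $\T Y_{\bbA}$ are fully faithful,
\item $\T\simeq\T_{j,\C}$ for a nucleus $j$ on $\Q$ and a saturated class $\C$ over $\Q_j$.
\end{enumerate}
The assignments $\T\mapsto(j_{\T},\C_{\T})$ and $(j,\C)\mapsto\T_{j,\C}$ are mutually inverse, up to equivalence of doctrines, between these KZ-doctrines and all pairs $(j,\C)$. The $\T$-algebras and their homomorphisms are the $\C$-cocomplete $\Q_j$-categories and the $\C$-cocontinuous functors, and the extension is given by \eqref{extension}. These KZ-doctrines are reflective among all KZ-doctrines on $\Cat(\Q)$.
\end{theorem}
\begin{proof}
The equivalence of (i), (ii) and (iii) is known [Lai {\it et al.}, 2017, Theorem 8.5], but we need only the easy implications. If (i) holds and $F$ is fully faithful, then $(\T F)^*\tensor(\T F)_*\leq\T'(F^*\tensor F_*)$, and the right hand side is an identity distributor; so (ii) holds. Trivially (ii) implies (iii). Proposition \ref{key} shows that (iii) implies (iv), and Proposition \ref{construction} that (iv) implies (i). Equivalent doctrines have the same associated pair, so these two propositions also give the correspondence. Reflectivity is Proposition \ref{reflection}.
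\end{proof}

\begin{corollary}\label{full}
A KZ-doctrine on $\Cat(\Q)$ is a full sub-KZ-doctrine of $\P$ if and only if it preserves fully faithful functors and $\eta_{\P(*_X)}$ is fully faithful for each object $X$ of $\Q$.
\end{corollary}
\begin{proof}
Full sub-KZ-doctrines inherit both properties from $\P$. Conversely, the first property gives $\T\simeq\T_{j,\C}$, and by \eqref{everyarrow} the second then says that $jq=q$ for all $q$.
\end{proof}

For instance, the Beck-Chevalley condition on $\T$ in [Clementino and Fitas, 2022, Theorem 4.1(ii)] implies preservation of fully faithful functors. The density hypothesis in that statement can therefore be deleted.

One clause of [Stubbe, 2010, Theorem 4.6] is deliberately absent from Theorem \ref{main}, namely that $\T'$ preserves local suprema. It fails already for $\T=\P$ over the two-element Boolean algebra $\2$: if $\psi$ is the empty down-set, then $[\psi,\Phi\tensor\phi]$ is true even when $\Phi$ is the least distributor.

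\section{Local suprema and the KZ-doctrines on ordered sets}

In this section $\Q=\2$. By our convention on isomorphic functors we may take all orders to be antisymmetric. Functors are monotone maps, and $\P A$ is the lattice of down-sets of $A$.

\subsection{Local suprema}

A {\bf local supremum} of a subset $S$ of an ordered set $B$ is the least element of a connected component of the ordered set of upper bounds of $S$. This is the ordered case of the multicolimits of [Diers, 1980]. Below a given upper bound $u$ there is at most one local supremum, and it is then the supremum of $S$ in $\down u$. If $S$ has a supremum in $B$, this is its only local supremum.

\begin{proposition}\label{local}
Let $\T$ be any KZ-doctrine on $\Cat(\2)$ and $B$ a $\T$-algebra. For $t\in\T A$ write $L_t=\{a\in A\mid\eta a\leq t\}$.
\begin{enumerate}
\item For any monotone $g\:L_t\to B$, every upper bound of $g(L_t)$ lies above a local supremum of $g(L_t)$.
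\item For any monotone $F\:A\to B$, $F^{\sharp}t$ is a local supremum of $F(L_t)$.
\item A monotone map between algebras is a homomorphism if and only if it preserves the local suprema in (i), for all $A$, $t$ and $g$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) For an upper bound $u$ of $g(L_t)$, let $g_u\:A\to B$ be equal to $g$ on $L_t$ and to $u$ elsewhere. It is monotone because $L_t$ is a down-set. Put $m(u)=g_u^{\sharp}t$, which is an upper bound of $g(L_t)$. By (K2), $g_u^{\sharp}$ is below the constant map at $u$, so $m(u)\leq u$.

Let $u\leq v$ be upper bounds. Then $g_u\leq g_v$, so $m(u)\leq m(v)$. Define
$$H\:\T A\to B\:s\mapsto\begin{cases}g_u^{\sharp}s&\mbox{if }s\leq t,\\v&\mbox{otherwise.}\end{cases}$$
This map is monotone, because all values of $g_u^{\sharp}$ are below $v$, and $H\circ\eta=g_v$. By (K2), $m(v)\leq Ht=m(u)$. So $m$ is constant on each connected component of the set of upper bounds. Its value belongs to that component and lies below all its elements.

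(ii) The element $F^{\sharp}t$ is an upper bound of $F(L_t)$; let $Kt$ be the local supremum below it. If $t\leq s$, then $Kt$ and $Ks$ are upper bounds of $F(L_t)$ which are both below $F^{\sharp}s$. They thus lie in the same component, and $Kt\leq Ks$. So $K\:\T A\to B$ is monotone. As $F\leq K\circ\eta$, (K2) gives $F^{\sharp}\leq K$, whence $F^{\sharp}=K$.

(iii) A homomorphism $h$ satisfies $h(g_u^{\sharp}t)=((h\circ g)_{hu})^{\sharp}t$, so it preserves the local suprema in (i). Conversely, suppose that $h$ preserves these. By (ii), $h(F^{\sharp}t)$ is a local supremum of $hF(L_t)$. By (K2), $(h\circ F)^{\sharp}t$ is an upper bound below it, so the two are equal. For $F$ the identity this says that $h$ is a homomorphism.
\end{proof}

\subsection{Weights with multiplicities}

A subset can have several local suprema, so a down-set of $A$ may occur more than once in $\T A$. We adapt the notion of saturated class accordingly.

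\begin{definition}\label{multi}
A {\bf class with multiplicities} $\W$ assigns to each ordered set $A$ a monotone map $p\:\W A\to\P A$ which is a discrete fibration onto its image: if $L$ is in the image of $p$ and $L\subseteq ps$, there is exactly one element $s|_L\leq s$ with $p(s|_L)=L$. It is {\bf saturated} if:
\begin{enumerate}
\item each principal down-set $\down a$ has exactly one preimage, written $\eta a$,
\item for each monotone $F\:A\to\W B$ there is exactly one monotone $F^{\sharp}\:\W A\to\W B$ such that $F^{\sharp}\circ\eta=F$ and $p(F^{\sharp}t)=\bigcup_{a\in pt}p(Fa)$ for all $t$.
\end{enumerate}
\end{definition}

When all maps $p$ are injective they are order-embeddings, and this is the usual notion of a saturated class over $\2$.

\begin{proposition}\label{multiKZ}
A saturated class with multiplicities is a KZ-doctrine with fully faithful unit $\eta$, for which $\eps=p$.
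\end{proposition}
\begin{proof}
If $a\in pt$ then $t|_{\down a}=\eta a$. So $\eta a\leq t$ if and only if $a\in pt$. This shows that $\eta$ is fully faithful and that $pt=\W A(\eta-,t)$. The uniqueness in Definition \ref{multi}(ii) gives $\eta^{\sharp}=1$ and $(G^{\sharp}\circ F)^{\sharp}=G^{\sharp}\circ F^{\sharp}$, so $\W$ is a monad.

Now let $G\:\W A\to\W B$ be monotone and $F\leq G\circ\eta$. Then $p(F^{\sharp}t)\subseteq p(Gt)$, and we can put $Ht=(Gt)|_{p(F^{\sharp}t)}$. For $t\leq s$, the elements $Ht$ and $(Hs)|_{p(F^{\sharp}t)}$ are below $Gs$ and have the same image. They are therefore equal, and $H$ is monotone. In the same way $H\circ\eta=F$. Hence $F^{\sharp}=H\leq G$. It follows that $F\mapsto F^{\sharp}$ is monotone, so that $\W$ is a 2-monad, and that $\W\eta_A=(\eta_{\W A}\circ\eta_A)^{\sharp}\leq\eta_{\W A}$.
\end{proof}

\begin{theorem}\label{posets}
Up to equivalence, the KZ-doctrines on $\Cat(\2)$ are the following:
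\begin{enumerate}
\item those with fully faithful unit, which correspond essentially bijectively with the saturated classes with multiplicities,
\item the three reflections onto discrete ordered sets, onto ordered sets with at most one element, and onto singletons.
\end{enumerate}
A doctrine as in (i) is a full sub-KZ-doctrine of $\P$ if and only if all $\eps_A$ are injective.
\end{theorem}
\begin{proof}
Let $\T$ have a fully faithful unit. Then $j_{\T}=1$, and by Proposition \ref{comparison} the map $\eps_A\:\T A\to\P A\:t\mapsto L_t$ is a homomorphism.

We show that it is a discrete fibration onto its image. If $L=L_t\subseteq L_s$, then $s$ is an upper bound of $\eta(L)$ in the algebra $\T A$. By Proposition \ref{local}(i) there is a local supremum $s'\leq s$ of $\eta(L)$. By part (iii) of that proposition, $\eps_As'=\bigcup_{a\in L}\down a=L$. By part (ii) with $F=\eta$, any $s''\leq s$ with $\eps_As''=L$ is a local supremum of $\eta(L)$ below $s$, so $s''=s'$.

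In particular, comparable elements with the same image are equal. If $L_t=\down a$ then $\eta a\leq t$, so $t=\eta a$. For $F\:A\to\T B$, the map $F^{\sharp}$ satisfies the equations in Definition \ref{multi}(ii) by \eqref{morphism}. Any other solution lies above $F^{\sharp}$ by (K2) and has the same composite with $\eps_B$, so it equals $F^{\sharp}$. Thus $(\T,\eps)$ is a saturated class with multiplicities. This construction and that of Proposition \ref{multiKZ} are mutually inverse, since they retain the unit, the extension operation and the map to $\P$. By (K3), $\eps$ is the only morphism $\T\to\P$, and its components are fully faithful exactly when they are injective. This gives the last assertion.

Suppose instead that, in some ordered set $A$, $\eta a'\leq\eta a$ although $a'\not\leq a$. Given $b\leq b'$ in an algebra $B$, define $F\:A\to B$ to be $b'$ on the elements above $a'$ and $b$ elsewhere. Then $b'=F^{\sharp}(\eta a')\leq F^{\sharp}(\eta a)=b$. So all algebras are discrete.

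By (K2), for every $A$ and every algebra $B$, restriction along $\eta_A$ is now a bijection from the maps $\T A\to B$ to the monotone maps $A\to B$. So $\T$ is the reflection onto its algebras. Monotone maps $A\to B$ are the same as maps from the set $\pi_0A$ of connected components to $B$. If some algebra has at least two elements, it follows that $\pi_0A\to\T A$ is a bijection for all $A$. Otherwise $\T A$ is a singleton for non-empty $A$, and $\T\emptyset$ is empty or a singleton. These are the three reflections in (ii), and each is an idempotent 2-monad, hence a KZ-doctrine.
\end{proof}

Multiplicities do occur, so the first hypothesis in Corollary \ref{full} cannot be dropped.

\begin{example}[All local suprema]
Let $\W A$ consist of the pairs $(L,c)$, where $L$ is a down-set and $c$ is a connected component of the set of upper bounds of $L$ in $A$. Put $(L,c)\leq(L',c')$ when $L\subseteq L'$ and $c'\subseteq c$. The first projection is a discrete fibration onto the bounded down-sets, with one element over each $\down a$.

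For $x\in c$ we have $(L,c)\leq\eta x$. So, given $F\:A\to\W B$, we must define $F^{\sharp}(L,c)$ as the restriction of $Fx$ to $\bigcup_{a\in L}p(Fa)$. Comparable elements of $c$ give the same result, so the choice of $x$ is immaterial. The resulting map is monotone and extends $F$. Thus $\W$ is saturated.

If $A$ is a two-element antichain, there are two elements over the empty down-set. So the unit of $\W$ is fully faithful but not dense. The algebras are the ordered sets in which each $\down x$ is a complete lattice, the condition familiar from L-domains [Jung, 1989]. Indeed, this condition is necessary by Proposition \ref{local}(i). When it holds, sending $(L,c)$ to the supremum of $L$ in $\down x$, for any $x\in c$, gives a left inverse to $\eta$.
\end{example}

\section{Other bases}

\subsection{Metric spaces}

Let $\Q$ be the quantale $([0,\infty],\geq,+,0)$, whose categories are the generalised metric spaces of [Lawvere, 1973]. By Lemma \ref{nuclei}, the set of closed elements of a nucleus contains $0$, is closed under numerical suprema, and contains $[0,q]$ with any finite $q$. The possibilities are
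$$[0,\infty],\qquad[0,D],\qquad[0,D]\cup\{\infty\}\qquad(0\leq D<\infty),$$
and all of them satisfy the conditions of that lemma. The corresponding nuclei are the identity, the truncation of all distances at $D$, and the truncation of all finite distances at $D$.

By Theorem \ref{main}, a KZ-doctrine that preserves isometric embeddings consists of one of these operations followed by the cocompletion for a saturated class. If the finite distances in its algebras have no common bound, it is therefore a full sub-KZ-doctrine of $\P$. The conical weights of [Stubbe, 2010, Section 5] give the Hausdorff distance $\delta$ for the identity nucleus, and $\min(\delta,D)$ for the truncation of all distances at $D$.

\subsection{Monoidal categories}

Let $\V$ be a locally small, complete and cocomplete symmetric monoidal closed category, and write $\P\bbA$ for the $\V$-category of presheaves on a small $\V$-category $\bbA$. A KZ-doctrine now means a lax-idempotent pseudomonad on the 2-category of small $\V$-categories. We use three of its standard properties [Kock, 1995; Marmolejo and Wood, 2012]: $\mu_{\bbA}\dashv\eta_{\T\bbA}$; there is a 2-cell $\lambda_{\bbA}\:\T\eta_{\bbA}\Rightarrow\eta_{\T\bbA}$ whose restriction along $\eta_{\bbA}$ is invertible; and $\T F$ is the left extension of $\eta\circ F$ along $\eta$.

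We also use [Kelly, 1982, Theorem 5.35]. For a class $\C$ of weights with small domains, the free $\C$-cocompletion of $\bbA$ is the closure of the representables in $\P\bbA$ under $\C$-colimits, and $\C$-cocontinuous extensions are left Kan extensions.

Since $\P\bbA$ need not be small, we cannot apply $\T$ to it. Moreover, the inequalities in Proposition \ref{key} now only produce a retraction. Both difficulties can be overcome.

\begin{theorem}\label{monoidal}
A KZ-doctrine $\T$ on small $\V$-categories, with fully faithful unit, preserves fully faithful functors if and only if there is a class $\C$ of weights such that each $\eta_{\bbA}\:\bbA\to\T\bbA$ is the free $\C$-cocompletion of $\bbA$.
\end{theorem}
\begin{proof}
If $\C$ exists then, by uniqueness of left extensions, $\T F$ is a restriction of $\P F\:\P\bbA\to\P\bbB$. The latter is fully faithful when $F$ is.

Conversely, let $\T$ preserve fully faithful functors, and put $\nu_{\bbA}t=\T\bbA(\eta-,t)$. Restriction $\P\T\bbA\to\P\bbA$ along $\eta_{\bbA}$ has the right adjoint $\phi\mapsto\P\bbA(\nu_{\bbA}-,\phi)$, which is fully faithful because $\eta_{\bbA}$ is. Call a presheaf $S$ on $\T\bbA$ {\em continuous} if it lies in the replete image of this right adjoint. Equivalently, the canonical map $S\to\P\bbA(\nu_{\bbA}-,S\circ\eta)$ is invertible. Retracts of continuous presheaves are thus continuous. We proceed in three steps.

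(i) Let $\bbD\subseteq\P\bbA$ be a small full subcategory containing the representables, with Yoneda embedding $Y\:\bbA\to\bbD$. We claim that, for $\phi\in\bbD$,
\begin{equation}\label{represent}
\T\bbD(\T Y-,\eta\phi)\cong\P\bbA(\nu_{\bbA}-,\phi).
\end{equation}
Define $Mx=\T\bbD(\eta Y-,x)\in\P\bbA$ for $x\in\T\bbD$. Choose a small full subcategory $\bbE\subseteq\P\bbA$ containing $\bbD$ and all $Mx$, so that we have $M\:\T\bbD\to\bbE$ and the inclusion $I\:\bbD\to\bbE$. Then $M\circ\eta_{\bbD}\cong I$ because $\eta_{\bbD}$ is fully faithful, and $M\circ\T Y\cong\nu_{\bbA}$ because $\T Y$ is. From $\lambda_{\bbD}$ we obtain
$$\sigma\:\T I\cong\T M\circ\T\eta_{\bbD}\Rightarrow\T M\circ\eta_{\T\bbD}\cong\eta_{\bbE}\circ M,$$
whose component at $z=\eta\phi$ is invertible. Consider the composite, natural in $x$,
$$\T\bbD(x,z)\xrightarrow{M}\bbE(Mx,Mz)\xrightarrow{\eta}\T\bbE(\eta Mx,\eta Mz)\xrightarrow{\T\bbE(\sigma_x,1)}\T\bbE(\T I(x),\eta Mz).$$
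By naturality of $\sigma$, it equals the action of $\T I$ on hom-objects followed by $\T\bbE(1,\sigma_z)$. It is therefore invertible, $\T I$ being fully faithful.

So $\T\bbD(-,\eta\phi)$ is a retract of $\P\bbA(M-,\phi)$. Restricting along $\T Y$, the left hand side of \eqref{represent} is a retract of the right hand side, hence continuous. Its restriction along $\eta_{\bbA}$ is isomorphic to $\bbD(Y-,\phi)\cong\phi$, and \eqref{represent} follows.

(ii) Let $F\:\bbA\to\bbC$ be a functor and $c\in\bbC$. Starting from the representables and closing up in countably many steps, we find small full subcategories $\bbD\subseteq\P\bbA$ and $\bbD'\subseteq\P\bbC$ to which the adjunction between $\P F$ and restriction restricts. With these in place of $\P\bbA$ and $\P\bbC$, the computation in Lemma \ref{whisker} gives
$$\T\bbC(\T F-,\eta c)\cong\T\bbD\big(\T Y-,\eta(\bbC(F-,c))\big).$$
By (i) this presheaf is continuous.

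In particular, let $F\:\bbA\to\T\bbB$ and $F^{\sharp}=\mu_{\bbB}\circ\T F$. As $\mu_{\bbB}\dashv\eta_{\T\bbB}$, every presheaf $\T\bbB(F^{\sharp}-,s)\cong\T\T\bbB(\T F-,\eta s)$ is continuous. For $F=\eta_{\bbA}$ we have $F^{\sharp}\cong1$, and continuity of all $\T\bbA(-,s)$ says that $\nu_{\bbA}$ is fully faithful.

(iii) Let $F\:\bbA\to\T\bbB$ and $\psi\in\P\bbB$. Choose a small full $\bbD\subseteq\P\bbB$ containing $\psi$ and the representables. By \eqref{represent} for $\bbB$, and naturality of $\mu$,
$$\P\bbB(\nu_{\bbB}F^{\sharp}-,\psi)\cong\T\bbD(\T Y\circ F^{\sharp}-,\eta\psi)\cong\T\bbD((\T Y\circ F)^{\sharp}-,\eta\psi),$$
which is continuous by (ii). Continuity of these presheaves, for all $\psi$, says that the canonical cocone exhibits $\nu_{\bbB}(F^{\sharp}t)$ as the $\nu_{\bbA}t$-weighted colimit of $\nu_{\bbB}\circ F$ in $\P\bbB$.

Now let $\C$ be the class of all presheaves $\nu_{\bbA}t$. Since $\nu_{\bbB}$ is fully faithful, any functor from $\bbA$ into its replete image is isomorphic to some $\nu_{\bbB}\circ F$. By (iii), this replete image is closed in $\P\bbB$ under $\C$-colimits. It contains the representables, and each $\nu_{\bbB}s$ is the colimit of the Yoneda embedding weighted by $\nu_{\bbB}s\in\C$. It is therefore the free $\C$-cocompletion of $\bbB$, and $\nu_{\bbB}$ is an equivalence onto it with $\nu_{\bbB}\circ\eta_{\bbB}\cong Y_{\bbB}$.
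\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}\small
\item J. Ad\'amek, L. Sousa and J. Velebil [2015], Kan injectivity in order-enriched categories, {\it Math. Structures Comput. Sci.} 25; arXiv:1311.1721.
\item A. Akhvlediani, M. M. Clementino and W. Tholen [2010], On the categorical meaning of Hausdorff and Gromov distances, I, {\it Topology Appl.} 157.
\item M. H. Albert and G. M. Kelly [1988], The closure of a class of colimits, {\it J. Pure Appl. Algebra} 51.
\item N. Arkor and D. McDermott [2026], Presheaves and cocompletions in formal category theory, arXiv:2604.22370.
\item M. M. Clementino and C. Fitas [2022], On presheaf submonads of quantale-enriched categories, arXiv:2202.06805.
\item Y. Diers [1980], Cat\'egories localement multipr\'esentables, {\it Arch. Math.} 34.
\item M. H. Escard\'o [1998], Properly injective spaces and function spaces, {\it Topology Appl.} 89.
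\item A. Jung [1989], {\it Cartesian closed categories of domains}, CWI Tract 66.
\item G. M. Kelly [1982], {\it Basic concepts of enriched category theory}, Cambridge University Press.
\item A. Kock [1995], Monads for which structures are adjoint to units, {\it J. Pure Appl. Algebra} 104.
\item H. Lai, L. Shen and W. Tholen [2017], Lax distributive laws for topology, II, {\it Theory Appl. Categ.} 32; numbering as in arXiv:1605.04489.
\item H. Lai and W. Tholen [2018], Monads on $\Q$-Cat and their lax extensions to $\Q$-Dist, {\it J. Pure Appl. Algebra} 222; arXiv:1609.03214.
\item F. W. Lawvere [1973], Metric spaces, generalized logic, and closed categories, {\it Rend. Sem. Mat. Fis. Milano} 43.
\item F. Marmolejo and R. J. Wood [2012], Kan extensions and lax idempotent pseudomonads, {\it Theory Appl. Categ.} 26.
\item A. J. Power, G. L. Cattani and G. Winskel [2000], A representation result for free cocompletions, {\it J. Pure Appl. Algebra} 151.
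\item K. I. Rosenthal [1996], {\it The theory of quantaloids}, Longman.
\item I. Stubbe [2005], Categorical structures enriched in a quantaloid: categories, distributors and functors, {\it Theory Appl. Categ.} 14.
\item I. Stubbe [2010], `Hausdorff distance' via conical cocompletion, {\it Cah. Topol. G\'eom. Diff\'er. Cat\'eg.} 51; arXiv:0903.2722.
\end{list}

\end{document}
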